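\documentclass[aps,prl,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{Bounding the Closed-Channel Fraction of a Trapped Fermi Gas across the BEC-BCS Crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The closed-channel fraction $Z$ of a trapped Fermi gas has been modeled by a single pair in an effective trap set by the Fermi temperature $T_F$. We compare this model with the many-body two-channel Hamiltonian. For a broad zero-range resonance at low density, we prove that the two values of $Z$ agree within absolute constant factors across the crossover, for every even atom number and every temperature up to $T_F$. In particular, $Z$ is of order $\sqrt{T_F}$ at unitarity. The ratio tends to $1$ in the BEC limit, but to $2048/(945\pi^{3/2})\approx0.39$ in the BCS limit of a large cloud at zero temperature. Replacing the effective trap by a Pauli bound on the pair wave function gives a two-body model that is exact in both limits.
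\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
% Introduction
%%%%%%%%%%%%%%%%

Near a magnetic Feshbach resonance, two colliding atoms spend part of their time as a molecule in a closed channel \cite{chin}. In a two-component Fermi gas this coupling drives the crossover from a Bose-Einstein condensate (BEC) of dimers to a Bardeen-Cooper-Schrieffer (BCS) superfluid. The fraction $Z$ of atoms in the closed channel has been measured in $^6$Li by photoexcitation \cite{partridge,liu,jager}. For an isolated dimer it vanishes at the resonance. In the gas it stays positive there and on the BCS side.

This behavior has been studied with approximate many-body theories \cite{chen}. It has also been related to Tan's contact \cite{werner,zhang}, which is then taken from perturbation theory or numerical work. Cuestas, Robledo and Majtey \cite{cuestas} reproduced the data of Refs.~\cite{partridge,liu} with a much simpler model, in which all the other atoms are replaced by a harmonic trap of energy $k_BT_F$. That replacement was postulated, and its error was not controlled. On the rigorous side, the energy of dilute repulsive Fermi gases is well understood \cite{lss}. For attractive zero-range forces, Goto \cite{goto} recently proved stability, the existence of the thermodynamic limit and the leading BEC energy. These works concern single-channel models and do not treat $Z$. Here we prove upper and lower bounds of the same order on the many-body $Z$ across the crossover, uniformly in the atom number and in $T\le T_F$. To our knowledge they are the first such bounds. They show how far the effective trap is right, and they lead to a two-body model that removes its error in the BCS limit.

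%%%%%%%%%%%%%%%%
% Model and Results
%%%%%%%%%%%%%%%%

We set $\hbar=m=k_B=1$ and use the standard two-channel Hamiltonian \cite{werner},
\begin{align}
H=\int\Big[&\sum_\sigma\psi_\sigma^\dagger h\psi_\sigma+b^\dagger(h_b+\nu)b\nonumber\\
&-g(b^\dagger P+P^\dagger b)-uP^\dagger P\Big],
\label{H}
\end{align}
where $P=\psi_\downarrow\psi_\uparrow$ and $b$ is the bosonic field of the molecules. The one-body terms are $h=-\nabla^2/2+U$ and $h_b=-\nabla^2/4+2U$, with $U$ a harmonic trap of frequencies $\omega_x,\omega_y,\omega_z$. We fix $N_\sigma+N_b=M=N/2$ and define $Z=\langle N_b\rangle/M$ in the canonical state at temperature $T$, or in any ground state if $T=0$. The Fermi scale is $T_F=k_F^2/2=(3N\omega_x\omega_y\omega_z)^{1/3}$. Throughout, $T$ and the largest frequency $\omega_{\max}$ are at most $T_F$.

The interaction is regularized on a cubic lattice of spacing $r_0$, with the nearest-neighbor Laplacian and $\int=r_0^3\sum$. We let $r_0\to0$ first and omit terms that vanish with $r_0$. All statements hold for every limit point. Let $G_q$ be the kernel of $(q^2-\nabla^2)^{-1}$ and $\Lambda=G_0(0)$, so that $G_q(0)=\Lambda-q/4\pi$.

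The resonance has background scattering length $a_{bg}<0$, as in $^6$Li. With $\mu_b$ the differential magnetic moment, its detuning is $\delta=\mu_b(B-B_{res})$ and its width is $W=\mu_b|\Delta B|$. We put $R=1/(|a_{bg}|W)$ and choose $1/u=\Lambda+1/(4\pi|a_{bg}|)$, $g=uW\sqrt{R/4\pi}$ and $\nu=\delta+W-g^2/u$. The coupling $u_E=u+g^2/(\nu-E)$ at pair energy $E<\nu$ then satisfies
\begin{equation}
\frac1{u_E}=\Lambda+\frac{w(\delta-E)}{4\pi},\qquad w(s)=\frac{Rs}{1+s/W}.
\label{uE}
\end{equation}
The scattering length is $a=-1/w(\delta)=a_{bg}-1/(R\delta)$. For $\delta<0$ there is a free dimer of energy $-\kappa^2$, where $w(\delta+\kappa^2)=-\kappa$.

In this notation the zero-range form of Eqs.~(5) and (6) of Ref.~\cite{cuestas} is
\begin{gather}
\sqrt{T_F}\,f(\lambda)=-w(\delta-\lambda T_F),\nonumber\\
Z_{\rm eff}=\Big[1-\frac{f'(\lambda)}{\sqrt{T_F}\,w'(\delta-\lambda T_F)}\Big]^{-1},
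\label{Zeff}
\end{gather}
where $f(\lambda)=\sqrt2\,\Gamma(\frac{1-\lambda}2)/\Gamma(-\frac\lambda2)$, and $\lambda$ is the unique root with $\lambda<1$ and $\delta-\lambda T_F>-W$.

Our main result is that there are absolute constants $c,C>0$ such that
\begin{equation}
cZ_{\rm eff}\le Z\le CZ_{\rm eff}
\label{main}
\end{equation}
for every even $N$, whenever $k_FR\le c$, $k_F|a_{bg}|\le c$ and $\delta\le cW$. At low density these conditions admit any given value of $1/k_Fa$. We also determine the ratio at both ends of the crossover. For $\kappa\gg k_F$, at any resonance width,
\begin{equation}
Z/Z_{\rm eff}=1+O\big((k_F/\kappa)^{3/4}\big).
\label{bec}
\end{equation}
For $T=0$, $k_FR\le1$ and $0<\delta\le W$, as $k_F|a|$ and $\omega_{\max}/T_F$ tend to zero in any manner,
\begin{equation}
\frac{Z}{k_F^3R(a-a_{bg})^2}\to\frac{1024}{945\pi^2},\qquad
\frac Z{Z_{\rm eff}}\to\frac{2048}{945\pi^{3/2}}.
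\label{bcs}
\end{equation}
The first constant in Eq.~\eqref{bcs} was predicted in Ref.~\cite{werner} from universality, perturbation theory and the local density approximation. The proof below assumes none of these.

The corrected two-body model keeps the real trap. A pair with open-channel amplitude $\phi(x,y)$, regarded as a Hermitian operator, and real closed-channel amplitude $\beta(x)$ has energy
\begin{align}
\mathcal E(\phi,\beta)={}&2\Tr h\phi^2+\langle\beta,(h_b+\nu)\beta\rangle\nonumber\\
&-2g\langle\beta,d\rangle-u\|d\|^2,
\label{pair}
\end{align}
where $d(x)=\phi(x,x)$. Let $E_P$ be its minimum under
\begin{equation}
\Tr\phi^2+\|\beta\|^2=M,\qquad 0\le\phi\le1,
\label{pauli}
\end{equation}
and let $Z_P=\|\beta\|^2/M$ for a minimizer. The other atoms enter only through the Pauli bound $\phi\le1$. We will show that Eqs.~\eqref{main}--\eqref{bcs} also hold with $Z_P$ in place of $Z$. Hence $Z/Z_P\to1$ in both limits.

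The proof bounds the free energy $F$ from below and from above in the two limits, and then uses its concavity in $\delta$. We begin by assigning a pair to an arbitrary many-body state. Let $\gamma=(\gamma_\uparrow+\bar\gamma_\downarrow)/2$, where $\gamma_\sigma$ are the one-body density matrices and the bar denotes complex conjugation. Then
\begin{equation}
\langle P^\dagger(x)P(x)\rangle\le\gamma^{1/2}(x,x)^2 .
\label{root}
\end{equation}
This is a local version of Goto's comparison argument \cite{goto}, which rests on Lieb's spin-reflection positivity \cite{lieb}. Square roots of $\gamma$ are also familiar from M\"uller's functional \cite{muller}.

To prove Eq.~\eqref{root}, keep finitely many sites, with unit-normalized fermion operators $\hat c_x$. For a matrix $\phi>0$, let $A\ge0$ solve $A\phi+\phi A=\phi_{xx}\ket x\langle x|$, and let $\hat A$ be its second quantization. Vectors of the two-spin Fock space are matrices $X$ on the one-spin Fock space. On them consider the self-adjoint map
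\[
\mathcal LX=\hat AX+X\hat A-\hat n_xX\hat n_x .
\]
By the Trotter formula, $e^{-t\mathcal L}$ preserves positive matrices. The positive definite matrix $\Phi=\bigoplus_k\phi^{\wedge k}$ satisfies $\hat A\Phi+\Phi\hat A=\phi_{xx}\hat c_x^\dagger\Phi\hat c_x$. With $v=\phi^{1/2}\ket x$ it also satisfies
\[
\hat c_x\Phi\hat c_x^\dagger=\Phi^{1/2}\hat c(v)\hat c^\dagger(v)\Phi^{1/2}\le\phi_{xx}\Phi .
\]
Thus $\mathcal L\Phi\ge0$, and so $0\le e^{-t\mathcal L}\Phi\le\Phi$ for all $t>0$. Every Hermitian $X$ lies between two multiples of $\Phi$. Therefore $e^{-t\mathcal L}$ stays bounded, which means that $\mathcal L$ has no negative eigenvalue. Taking its expectation value with $\phi=(\gamma+\epsilon)^{1/2}$ gives
\[
\langle\hat n_{x\uparrow}\hat n_{x\downarrow}\rangle\le2\Tr A\gamma\le2\Tr A\phi^2=\phi_{xx}^2 .
\]
Letting $\epsilon\to0$ and exhausting the lattice proves Eq.~\eqref{root}.

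Now put $\phi=\gamma^{1/2}$ and $\beta(x)=\langle b^\dagger(x)b(x)\rangle^{1/2}$, which obey Eq.~\eqref{pauli}. The Cauchy-Schwarz inequality gives $|\langle b^\dagger P\rangle|\le\beta d$ and $|\langle b^\dagger(x)b(y)\rangle|\le\beta(x)\beta(y)$. Hence $\langle H\rangle\ge\mathcal E(\phi,\beta)$, and $E_P$ lies below the ground-state energy. The molecules can be eliminated by completing a square,
\begin{equation}
(\nu-E)\|\beta\|^2-2g\langle\beta,d\rangle-u\|d\|^2\ge-u_E\|d\|^2,
\label{square}
\end{equation}
with equality for $\beta=gd/(\nu-E)$.

We next collect some facts about the ideal gas. For the rest of the proof $k_F=1$, so that $T\le1/2$ and $\omega_x\omega_y\omega_z=1/(48M)$. The constants $c,C$ may change from line to line. The kernel of $e^{-th}$ is nonnegative and is dominated by the free heat kernel, which is at most $Ct^{-3/2}$. By the Golden-Thompson inequality, $\Tr e^{-th}$ and $\Tr e^{-th_b}$ are at most $CM/t^3$ for $t\le1$. So the number of levels below $e$ is at most $CM(1+e)^3$. Conversely, a region $U\le C$ contains $2M$ disjoint unit cubes, so at least $2M$ of the levels $e_j$ of $h$ lie below a constant $C$.

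For any spectrum with this last property, the partition functions of one spin component obey $\mathcal Z_{k-1}\le e^{C/T}\mathcal Z_k$ for $k\le M$. Indeed, a particle can always be added in at least $M$ low levels, and each $k$-particle configuration arises at most $k$ times. The occupation numbers then satisfy
\begin{equation}
n_j\le\min\{1,e^{(C-e_j)/T}\}\le e^{2(C-e_j)} .
\label{occ}
\end{equation}
Let $F_0$ be the free energy of the ideal gas, and let $\gamma_0$ and $\rho_0$ be its density matrix and density per spin. Since $\gamma_0\le Ce^{-2h}$, Mehler's formula shows that $\rho_0\le Ce^{-cU}$ and $|\gamma_0(x,y)-\rho_0(x)|\le C|x-y|$. Half of the atoms lie in a volume $CM$, so $I=\int\rho_0^2$ satisfies $cM\le I\le CM$.

For the lower bounds, note that any positive operator $J$ gives $d(x)^2\le J(x,x)\,(\phi J^{-1}\phi)(x,x)$. Therefore
\begin{equation}
u_E\|d\|^2\le\Tr J^{-1}\phi^2\quad\text{if}\quad\sup_xJ(x,x)\le1/u_E .
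\label{CS}
\end{equation}
We choose $J=Y^{-1}+Y^{-7/4}/\eta$, with $Y=2h+q^2$, $q\ge1$ and $0<\eta\le1$. Writing both powers as integrals of $e^{-tY}$ gives $J(x,x)\le G_q(0)+C/(\eta\sqrt q)$. The condition in Eq.~\eqref{CS} thus holds if
\begin{equation}
w(\delta-E)>-q+C/(\eta\sqrt q).
\label{cond}
\end{equation}
Equations \eqref{root}, \eqref{square} and \eqref{CS} then bound $H$ from below by an ideal mixture. Its molecules have energy $h_b+E$, and its atoms have energy $\tilde h=h-J^{-1}/2$, where
\begin{gather}
2\tilde h+q^2=\frac{Y}{1+\eta Y^{3/4}}\ge\frac{Y^{1/4}}2,\nonumber\\
0\le h-\tilde h\le\eta Y^{7/4}/2 .
\label{htilde}
\end{gather}

On the BEC side, with $\kappa\ge1$, take $E=-\kappa^2$, $\eta=1$ and $q=\kappa+C/\sqrt\kappa$. The mixture is bounded below by $-q^2M$ plus an ideal mixture with one-body energies $(2h+1)^{1/4}/4$ and $h_b$. The latter has free energy at least $-CM$, by the level count and a grand-canonical bound at chemical potential $-1$. Hence
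\begin{equation}
F/M\ge-\kappa^2-C\sqrt\kappa .
\label{lowbec}
\end{equation}

On the BCS side we assume $R\le1$, $\delta>0$ and $|a|$ small, so that $\delta\ge1/|a|$. Take $E=\delta/2$, $q=1$ and $\eta=C|a|$. Equation \eqref{cond} holds because $w(\delta/2)\ge1/(2|a|)$. By the bound on $\mathcal Z_{k-1}/\mathcal Z_k$, the molecules lower the free energy of the mixture by at most $CMe^{-\delta}$. By the Gibbs-Bogoliubov inequality and Eqs.~\eqref{occ} and \eqref{htilde}, replacing $h$ with $\tilde h$ lowers it by at most $C\eta\Tr Y^{7/4}e^{-Y^{1/4}/2}\le C\eta M$. Hence
\begin{equation}
F\ge F_0-C|a|M .
\label{lowbcs}
\end{equation}
Since Eqs.~\eqref{square} and \eqref{CS} apply to every pair obeying Eq.~\eqref{pauli}, $E_P$ satisfies the $T=0$ versions of Eqs.~\eqref{lowbec} and \eqref{lowbcs}.

At $T=0$ we also need the sharp constant. Let $\mu=e_M$, fix $\theta>0$, and let $\Pi$ project on $h\le\mu+\theta$. Put $I_\theta=\int\Pi(x,x)^2$. Equation \eqref{square} and $\phi\le1$ give $\mathcal E\ge F_0+K-u_{2\mu}\|d\|^2$, where
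\[
K=\sum_{jl}k_{jl}|\phi_{jl}|^2,\qquad k_{jl}=(e_j-\mu)_++(e_l-\mu)_+ .
\]
The diagonal of $\Pi\phi\Pi$ has norm at most $\sqrt{I_\theta}$. On all other matrix elements $k_{jl}\ge\theta$, so $1/k_{jl}\le1/s+C_\theta/s^2$ with $s=e_j+e_l+1$. Testing the diagonal $d'$ of $\phi-\Pi\phi\Pi$ against a real function $\zeta$, we obtain
\begin{align*}
|\langle\zeta,d'\rangle|^2\le K\int_0^\infty&dt\,e^{-t}(1+C_\theta t)\\
&\times\iint\zeta(x)\,e^{-th}(x,y)^2\,\zeta(y).
\end{align*}
Heat-kernel domination and the Schur test bound this by $K(\Lambda+C_\theta)\|\zeta\|^2$. Let $\tau=w(\delta-2\mu)/4\pi-C_\theta$, which equals $1/(4\pi|a|)+O(1)$ at fixed $\theta$. By Eq.~\eqref{uE},
\[
\|d\|^2\le\Big(\sqrt{I_\theta}+\sqrt{(\Lambda+C_\theta)K}\Big)^2\le\frac{I_\theta/\tau+K}{u_{2\mu}} .
\]
Therefore, at $T=0$,
\begin{equation}
F\ge E_P\ge F_0-4\pi|a|\,(1+C_\theta|a|)\,I_\theta .
\label{sharp}
\end{equation}

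The upper bounds are built from localized pairs. Let $\chi\ge0$ be smooth and normalized, with support inside a cube on which $U\le C$. For $q\ge1$ put
\[
\phi_\chi=\chi(x)\chi(y)G_q(x-y),\qquad\beta_\chi=\frac{gG_q(0)\chi^2}{\nu+q^2},
\]
and let $z=\Tr\phi_\chi^2+\|\beta_\chi\|^2$. Summation by parts gives $\Tr(q^2-\nabla^2)\phi_\chi^2=G_q(0)\int\chi^4+O(\|G_q\|^2)$, and $\|G_q\|^2\le Cz$. The trap and the molecular kinetic energy contribute $O(z)$. Equation \eqref{square} is an equality for $E=-q^2$, and $u_EG_q(0)\to1$. Thus
\begin{equation}
\mathcal E(\phi_\chi,\beta_\chi)=\frac{w(\delta+q^2)+q}{4\pi}\int\chi^4-q^2z+O(z).
\label{local}
\end{equation}
For $q=\kappa$ the first term vanishes. Placing one normalized pair in each of $M$ disjoint unit cubes gives
\begin{equation}
F/M\le-\kappa^2+C .
\label{upbec}
\end{equation}

On the BCS side we must add short-range correlations to the ideal gas while keeping its entropy. We dress pairs with the two-body scattering solution, as is usual for dilute gases \cite{lss}. To avoid estimating their overlap with the occupied orbitals, we create them in an auxiliary copy of the atomic field.

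Fix sets $S_\uparrow,S_\downarrow$ of $M$ real trap orbitals each, with Slater state $\ket S$ and energy $E_S$. Let $\Pi_{0\sigma}$ project on $S_\sigma$, $\Pi_{1\sigma}$ on the $M$ lowest remaining orbitals, and $\Pi_{2\sigma}$ on the rest. The first copy $\psi^{(1)}$ holds $\ket S$, and the second copy $\psi^{(2)}$ is initially empty. Cover the region $U\le U_0$ with disjoint cubes of side $\ell$, carrying translates $\chi_i$ of one profile. In this construction the constants may depend on $\ell$, $\chi$ and $U_0$. There are at most $CM$ cubes.

Let $Q_i=\hat c_\downarrow(\chi_i)\hat c_\uparrow(\chi_i)$ act on the first copy. Let $D_i^\dagger$ create the pair $(\phi_i,\beta_i)=(\phi_{\chi_i},\beta_{\chi_i})$ with $q=1$, with its atoms in the second copy. Here $z\le C$, because $\|\beta_i\|^2=w'(\delta+1)\int\chi^4/4\pi$. For $0<\alpha\le C|a|$ define
\[
V_i=1-\big(1-\sqrt{1-\alpha^2z}\big)Q_i^\dagger Q_i+\alpha D_i^\dagger Q_i .
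\]
These operators commute. Since $Q_i^\dagger Q_i$ is a projector, $V_i$ is an isometry on states with no created pair in cube $i$, and there it differs from the identity by at most $C|a|$. We set
\[
\Psi=\prod_iV_i\ket S,\qquad\Psi_i=Q_i\prod_{i'\ne i}V_{i'}\ket S,
\]
so that $\|\Psi\|=1$ and $\|\Psi_i\|^2=\prod_\sigma\langle\chi_i,\Pi_{0\sigma}\chi_i\rangle$.

The state $\Psi$ has few holes. For an orbital $v$ of $S_\sigma$ we have $\hat c_\sigma^\dagger(v)\Psi=\sum_i\langle\chi_i,v\rangle\xi_i$, where $\xi_i=[\hat c_\sigma^\dagger(\chi_i),V_i]\prod_{i'\ne i}V_{i'}\ket S$. The matrix $\langle\chi_i,\Pi_{0\sigma}\chi_{i'}\rangle$ has norm at most $1$, so
\begin{equation}
\sum_{v\in S_\sigma}\|\hat c_\sigma^\dagger(v)\Psi\|^2\le\sum_i\|\xi_i\|^2\le Ca^2M .
\label{holes}
\end{equation}

To obtain a physical state, keep the modes $b$ and $\psi_\sigma=\Pi_{0\sigma}\psi_\sigma^{(1)}+\Pi_{2\sigma}\psi_\sigma^{(2)}$, and trace out the others. Measure the conserved numbers $N_\sigma+N_b\le M$, and put the missing atoms in orbitals of $\Pi_{1\sigma}$. Call the resulting state $\varrho_S$. By Eq.~\eqref{holes} the refilling costs at most $Ca^2M$ in one-body energy. It cannot raise the interaction energy, because the parts of $P$ that remove added atoms give orthogonal vectors and only increase $\langle P^\dagger P\rangle$.

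It remains to evaluate the energy before refilling. The one-body energy of the first copy is at most $E_S$. That of the second copy is at most $\alpha^2\sum_i\|\Psi_i\|^2\,2\Tr h\phi_i^2$, since $\Pi_{2\sigma}h\Pi_{2\sigma}\le h$. For the interaction, project on the subspace where each cube holds either its complete created pair or none of it. This leaves $b(x)\Psi=\alpha\sum_i\beta_i(x)\Psi_i$ unchanged and can only decrease $\|P(x)\Psi\|$. The projection of $P(x)\Psi$ is
\[
\Xi(x,x)+P_0(x)\Psi-r(x),\qquad\Xi=\alpha\sum_i\phi_i\Psi_i ,
\]
where $P_0$ is built from $\psi_{0\sigma}=\Pi_{0\sigma}\psi_\sigma^{(1)}$, and $r$ is the diagonal of $\Xi-\Pi_{2\uparrow}\Xi\,\Pi_{2\downarrow}$. We drop the negative term $-u\|P_0\Psi-r\|^2$ and use $u\phi_i(x,x)+g\beta_i(x)\to\chi_i(x)^2$. This gives
\begin{align}
\Tr H\varrho_S\le{}&E_S+\alpha^2\sum_i\|\Psi_i\|^2\mathcal E(\phi_i,\beta_i)+Ca^2M\nonumber\\
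&-2\alpha\sum_i\operatorname{Re}\int\chi_i^2\,\langle\Psi_i,P_0\Psi-r\rangle .
\label{trial}
\end{align}

Each $1-\Pi_{2\sigma}$ has rank $2M$. Hence $\int\|r(x)\|\le2\sqrt{2M}\,\|\Xi\|\le C|a|M$, where $\|\Xi\|$ is the Hilbert-Schmidt norm. In the remaining term write $\Psi_i=Q_i\Psi+O(|a|)$ and
\[
Q_i^\dagger P_0(x)=\prod_\sigma\big[(\Pi_{0\sigma}\chi_i)(x)-\psi_{0\sigma}(x)\hat c_\sigma^\dagger(\chi_i)\big].
\]
Every operator term in this product begins with some $\psi_{0\sigma}(x)$, which acts to the left on $\Psi$. So $\langle\Psi_i,P_0\Psi\rangle$ differs from $\prod_\sigma(\Pi_{0\sigma}\chi_i)(x)$ by at most $C(|a|\rho_S+\sqrt{\rho_S\vartheta})$. Here $\rho_S$ is the total density of $\ket S$, and $\vartheta=\sum_\sigma\|\psi_{0\sigma}^\dagger(x)\Psi\|^2$ is the density of holes. By Eq.~\eqref{holes} the integral of this error is at most $C|a|M$. Both errors therefore contribute at most $Ca^2M$ to Eq.~\eqref{trial}, uniformly in $S$.

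We now average $\varrho_S$ over the canonical distribution of $S$ and bound the entropy. Let $S'$ be the outcome of measuring the occupations of all trap orbitals. By Holevo's bound \cite{nielsen}, the entropy of the averaged state is at least that of the ideal gas minus the conditional entropy of $S$ given $S'$. Let $t_j$ be the probability that $S$ and $S'$ differ in spin-orbital $j$. Equation \eqref{holes} gives $\sum_jt_j\le Ca^2M$. The binary entropy of a probability $t$ is at most $Ct^{5/6}$. By Fano's and H\"older's inequalities and Eq.~\eqref{occ}, the conditional entropy is at most
\[
C\sum_j\min(t_j,n_j)^{5/6}\le C\sum_jt_j^{2/3}n_j^{1/6}\le C|a|^{4/3}M .
\]

The two spins are independent, so the average replaces each $\Pi_{0\sigma}$ by $\gamma_0$. Put $p_i=\langle\chi_i,\gamma_0\chi_i\rangle$. The Cauchy-Schwarz inequality on a cube gives $\int\chi_i^2(\gamma_0\chi_i)^2\ge p_i^2/\ell^3$. Equation \eqref{local} gives $\mathcal E(\phi_i,\beta_i)=\int\chi^4/(4\pi|a|)+O(1)$. With $\alpha=4\pi|a|/(\ell^3\int\chi^4)$ we find
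\[
F\le F_0-4\pi|a|\,\frac{\sum_ip_i^2}{\ell^6\int\chi^4}+C|a|^{4/3}M .
\]
The Lipschitz bound on $\gamma_0$ gives $p_i=(\int\chi)^2[\rho_0(x_i)+O(\ell)]$, where $x_i$ is the center of the cube. Take $U_0$ large, $\ell$ small, and $\chi$ nearly constant on its cube. The fraction is then a Riemann sum that differs from $I$ by an arbitrarily small multiple of $M$, uniformly in the trap and in $T$. Hence, as $a\to0^-$,
\begin{equation}
F\le F_0-4\pi|a|\,[1-o(1)]\,I .
\label{upbcs}
\end{equation}

We can now pass from energies to $Z$. Since $\partial H/\partial\delta=N_b$, the function $F(\delta)$ is concave and $MZ$ is a slope of it. So $Z$ is nonincreasing in $\delta$, and for $\delta_1<\delta<\delta_2$,
\begin{equation}
\frac{F(\delta_2)-F(\delta)}{\delta_2-\delta}\le MZ\le\frac{F(\delta)-F(\delta_1)}{\delta-\delta_1}.
\label{concave}
\end{equation}
The same holds for $E_P$ and $Z_P$, and $E_P$ obeys all the $T=0$ bounds above. The next three paragraphs therefore apply to $Z_P$ as well.

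On the BEC side, $-\delta=\kappa^2+\kappa/[R(1+|a_{bg}|\kappa)]$. The free dimer has closed-channel fraction
\[
Z_d=-\frac{d\kappa^2}{d\delta}=\Big[1+\frac1{2\kappa R(1+|a_{bg}|\kappa)^2}\Big]^{-1},
\]
and $0\le d\ln Z_d/d\ln\kappa\le3$. In Eq.~\eqref{concave}, choose detunings that shift $\kappa^2$ by $\pm\kappa^{5/4}$. Equations \eqref{lowbec} and \eqref{upbec} give $Z/Z_d=1+O(\kappa^{-3/4})$. In Eq.~\eqref{Zeff}, Stirling's formula gives $T_Ff^2=-\lambda T_F+O(1)$. Comparison with the dimer equation then yields $T_Ff^2=\kappa^2+O(1)$. Since $f'=-[1+O(1/|\lambda|)]/(2\sqrt{-\lambda})$ and $w'=R(1-|a_{bg}|w)^2$, we get $Z_{\rm eff}/Z_d=1+O(\kappa^{-2})$. This proves Eq.~\eqref{bec}.

On the BCS side, the pole $f=-\sqrt{2/\pi}/(1-\lambda)+O(1)$ gives
\begin{equation}
Z_{\rm eff}=\frac{1+O(|a|)}{2\sqrt\pi\,R\delta^2},\qquad\frac1{R\delta^2}=R(a-a_{bg})^2 .
\label{effbcs}
\end{equation}
Equations \eqref{lowbcs} and \eqref{upbcs} give $c|a|\le(F_0-F)/M\le C|a|$, where $|a|=(1+\delta/W)/(R\delta)$. Take $\delta_1=\delta/2$ and $\delta_2=L\delta$, with $L=4C/c$. For $\delta\le W/L$, Eq.~\eqref{concave} places $Z$ between two constant multiples of $1/(R\delta^2)$, and hence of $Z_{\rm eff}$. For the sharp limit, let $T=0$ and $\omega_{\max}\to0$. At fixed $(\omega_xx,\omega_yy,\omega_zz)$, the diagonal of Mehler's kernel tends to $(2\pi t)^{-3/2}e^{-tU}$. By the continuity theorem for Laplace transforms, the density of the levels below $e$ tends to $[2(e-U)]_+^{3/2}/6\pi^2$, and it is dominated by $Ce^{-cU}$. Thus $\mu\to1/2$ and $I/M\to256/(945\pi^3)$, while $I_\theta/M$ has the same limit up to $O(\theta)$. Equations \eqref{sharp} and \eqref{upbcs} now give
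\[
(F-F_0)/M=\frac{1024}{945\pi^2}\,a\,[1+o(1)] .
\]
For $\delta\le W$ we have $|a|\le2/(R\delta)$. Using $\delta_{1,2}=(1\mp\epsilon)\delta$ in Eq.~\eqref{concave}, and letting $\epsilon\to0$ last, proves Eq.~\eqref{bcs}.

Monotonicity covers the strongly interacting region. We have proved Eq.~\eqref{main} for $\kappa\ge L'$ and for $L'/R\le\delta\le W/L$, where $L'$ is a large absolute constant. If $R$ and $|a_{bg}|$ are small enough, the second interval is nonempty, and $Z$ is of order $R$ both at $\kappa=L'$ and at $\delta=L'/R$. Being monotone, $Z$ is of order $R$ between these points. There $\lambda$ stays in a fixed compact subset of $(-\infty,1)$, on which $f'$ is continuous and negative, and $w'=R(1-|a_{bg}|w)^2$ is of order $R$. So $Z_{\rm eff}$ is also of order $R$. This completes the proof of Eq.~\eqref{main}. At unitarity it reads $ck_FR\le Z\le Ck_FR$.

The corrected model can be solved in closed form for a uniform gas. Its minimizer is a scattering wave function capped at the Pauli bound,
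\[
\phi(k)=\frac{\Delta}{\max(k^2-E,\Delta)},
\]
with $\Delta=u_Ed$ and $\beta=gd/(\nu-E)$. To check this, take $J=\phi/\Delta$ in Eq.~\eqref{CS}. Together with Eq.~\eqref{square} it gives $\mathcal E-EM\ge-\Tr(\Delta+E-k^2)_+$ for every admissible pair, with equality for the stated one. Let $k_n=(3\pi^2n)^{1/3}$, with $n$ the total density, and put $p^2=E$ and $k_c^2=E+\Delta$. Carrying out the momentum integrals yields
\begin{align}
\frac\pi2w(\delta-E)&=\frac{k_c^3}{3\Delta}-k_c+p\artanh\frac p{k_c},\nonumber\\
k_n^3(1-Z_P)&=k_c^3+\frac{3\Delta k_c}2+\frac{3\Delta^2}{2p}\artanh\frac p{k_c},\nonumber\\
k_n^3Z_P&=\frac{3\pi}2\,w'(\delta-E)\,\Delta^2 .
\label{closed}
\end{align}
For $E<0$, $p$ is imaginary. When $E+\Delta\le0$ the cap is inactive and $Z_P=Z_d$.

%%%%%%%%%%%%%%%%
% Comparison with experiments and theory
%%%%%%%%%%%%%%%%

We finally compare with the broad resonance of $^6$Li. At unitarity and for $k_nR\ll1$, Eq.~\eqref{closed} gives $p^2/k_c^2=0.388$, $E=0.207k_n^2$ and $Z_P=0.50\,k_nR$. In the local density approximation, which we use only for this comparison, the trap average is
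\[
Z_P=0.50\,\frac{256}{105\pi}\,(0.207)^{-1/4}\,k_FR\approx0.575\,k_FR .
\]
The effective trap gives $k_FR/\sqrt\pi=0.564\,k_FR$. The parameters of Ref.~\cite{cuestas} correspond to $R=0.50$ Bohr radii, so $Z_P=0.076\sqrt{T_F}$ with $T_F$ in kelvin. The measured coefficient is $0.074(12)$ \cite{liu}, which is compatible with both models. Our proof controls only the order of $Z$ at unitarity, so it does not explain why this agreement is so close.

The two models separate on the BCS side. There the effective trap overestimates $Z$ by the asymptotic factor $945\pi^{3/2}/2048\approx2.57$, whereas $Z_P$ becomes exact. The agreement with the BCS-side data found in Ref.~\cite{cuestas} therefore cannot extend to weak coupling for a large cold cloud described by Eq.~\eqref{H}. The measurement at $925$~G and $T_F=0.45\,\mu$K has $k_F|a|\approx1.1$, which is outside the asymptotic regime, and we do not resolve the discrepancy reported there \cite{liu}. Equation \eqref{main} also shows that heating the gas from $T=0$ to $T_F$ changes $Z$ by at most a constant factor. So $Z$ does not follow the superfluid order parameter, in line with its interpretation as a contact \cite{werner,zhang,jager}.

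%%%%%%%%%%%%%%%%
% Summary/ conclusions
%%%%%%%%%%%%%%%%

In conclusion, we have proved from the many-body Hamiltonian that the effective trap gives the correct order of the closed-channel fraction across the crossover, for all even atom numbers and all temperatures up to $T_F$. It is exact in the BEC limit and off by a definite factor in the BCS limit. A single pair subject to the Pauli bound is exact in both limits and needs no input from a many-body equation of state.

The results assume zero range and a negative background scattering length. We have not evaluated the constants in Eq.~\eqref{main}, so it does not yet give a numerical error bar at experimental densities. A proof that $Z/(k_FR)$ converges at unitarity as $N\to\infty$ also remains to be found.

\end{document}
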